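\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\OM}{\mathsf{OM}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\rej}{\mathit{rej}}
\newcommand{\out}{\mathit{out}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}

\title{Semialgebraic and O-minimal Invariants of Affine Programs}
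\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Monniaux problem for an abstract domain asks whether a program has an inductive invariant in that domain which excludes a given state. For affine programs without guards, it is decidable for algebraic sets and undecidable for semilinear sets. For semialgebraic sets it is decidable when the program is a single loop. We settle the semialgebraic case for general affine programs, together with the case of sets definable in o-minimal structures. The problem is undecidable with two variables, and this holds for every domain able to approximate compact sets from outside. It is also undecidable for one fixed pair of invertible integer matrices, a unitriangular matrix and a permutation matrix, on instances that are all safe. On the other hand, if every assignment lying on a cycle can be undone, then there is a least semialgebraic invariant and a least o-minimal invariant, and formulas for both can be computed. For these reversible programs, whose reachability problem is undecidable, the Monniaux problem is decidable for semialgebraic sets, and it is decidable for o-minimal sets under Schanuel's conjecture.
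\end{abstract}

\noindent\textbf{Keywords:} Abstract Interpretation, Inductive Invariants, Affine Programs, Semialgebraic Sets, O-minimality, Decidability.

\section{Introduction}

Abstract interpretation \citep{CC77} proves that a program avoids a bad state by exhibiting an \emph{inductive invariant}: a set of states that contains the initial state, is preserved by every instruction, and misses the bad state. The invariant is drawn from an \emph{abstract domain}, such as intervals, polyhedra or sets described by polynomial constraints. When an analyzer fails, either its search was incomplete or the domain contains no suitable invariant. Telling these situations apart is a decision problem of its own, raised by \citet{Mon19} and named the \emph{Monniaux problem} by \citet{FLOOPW25}.

The standard setting for this problem is that of \emph{affine programs}, in which assignments are affine and branching is nondeterministic. Here the answer depends on the domain in a way that is hard to predict. The strongest invariant made of affine equalities is computable \citep{Karr76}, and so is the strongest one made of polynomial equalities \citep{HOPW23}. With Boolean combinations of linear inequalities, the existence of an invariant is undecidable \citep{FLOOPW25}.

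The smallest Boolean-closed domain with polynomial inequalities is that of \emph{semialgebraic sets}. It contains all the domains above, and inductiveness of a candidate can be checked by quantifier elimination. For a single loop and a single bad point, the existence of a semialgebraic invariant is decidable \citep{FOOPW19}. \citet{ACOW22} extended the study of single loops to semialgebraic sets of bad states and to invariants definable in o-minimal structures, which may involve exponentials. We know of no published answer for general affine programs. The statements quoted above do not supply one, since enlarging a domain changes the set of positive instances, and neither decidability nor undecidability passes to a larger domain.

We give the answer and locate the source of the difficulty. First, the problem is undecidable for programs with two variables (Theorem~\ref{th:plane}). The proof uses a single topological property of the domain, and so it covers semialgebraic and o-minimal sets, single polynomial inequalities, unions of ellipsoids, and every domain containing one of these.

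Second, undecidability depends neither on assignments that lose information nor on the difficulty of reachability. We exhibit two fixed invertible integer matrices $A$ and $B$ for which the existence of a semialgebraic or o-minimal invariant is undecidable, although every instance is evidently safe (Theorem~\ref{th:two}). The matrix $A$ is unitriangular and $B$ is a permutation matrix.

Third, the picture changes as soon as $A^{-1}$ is also available. For programs in which every assignment on a cycle can be undone, we compute the least semialgebraic invariant and the least o-minimal invariant (Theorem~\ref{th:rev}). No commutativity is assumed. The semialgebraic problem is then decidable. The o-minimal one is decidable if Schanuel's conjecture holds, and this is the only conditional statement in the paper.

Several of our ingredients are borrowed. The encoding of pairs of words by contractions of the plane is due to \citet{Dube93}, and a related use of the Post correspondence problem underlies the result of \citet{FLOOPW25}. The plan of obtaining an invariant from the finite run of a halting machine comes from \citet{Mon19}. The separation of the compact and non-compact parts of a linear dynamics by o-minimality follows \citet{ACOW22}, who treat one matrix. Finally, we compute Zariski closures with the algorithm of \citet{DJK05}.

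Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:plane} and~\ref{sec:unip} contain the two undecidability results, and Section~\ref{sec:rev} deals with reversible programs. Consequences for specific domains are drawn in Section~\ref{sec:app}, and Section~\ref{sec:concl} compares our results with earlier ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine Programs and Invariants}

\begin{definition}[Affine Program]
An \emph{affine program} of dimension $d$ consists of a finite set $Q$ of locations, an initial state $(q_0,x_0)\in Q\times\Q^d$, and a finite set of edges $(p,f,q)$, where $p,q\in Q$ and $f:\R^d\to\R^d$ is an affine map with rational coefficients. A \emph{target} is a state $(q_1,y)\in Q\times\Q^d$.
\end{definition}

Edges carry no guards. Any edge leaving the current location may be taken.

\begin{definition}[Invariants and Collecting Semantics]
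An \emph{invariant} is a family $(I_q)_{q\in Q}$ of subsets of $\R^d$ such that $x_0\in I_{q_0}$ and $f(I_p)\subseteq I_q$ for every edge $(p,f,q)$. It is \emph{separating} if $y\notin I_{q_1}$. The \emph{collecting semantics} $(R_q)_{q\in Q}$ is the least invariant with respect to pointwise inclusion.
\end{definition}

Thus $R_q$ consists of the images of $x_0$ along the paths from $q_0$ to $q$. The instance is \emph{safe} if $y\notin R_{q_1}$. An unsafe instance has no separating invariant of any kind.

\subsection{Abstract Domains}

By an \emph{abstract domain} $\cD$ we mean a collection of subsets of $\R^d$ for each $d$. We require no effective presentation and no closure properties.

\begin{definition}[Monniaux Problem]
The problem $\MP(\cD)$ takes an affine program and a target. It asks whether there is a separating invariant with $I_q\in\cD$ for all $q$.
\end{definition}

A set is \emph{semialgebraic} if it is a Boolean combination of sets of the form $\{x\mid p(x)\geq0\}$, with $p$ a real polynomial. An expansion of the ordered field of reals is \emph{o-minimal} if each of its definable subsets of $\R$ is a finite union of points and intervals. Definability allows real parameters. In such a structure every definable set has finitely many connected components, and these are definable \citep{vdD98}. The real field is o-minimal, and so is its expansion $\R_{\exp}$ by the exponential function \citep{Wil96}.

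\begin{notation}[Domains]
We write $\SA$ for the domain of semialgebraic sets. We write $\OM$ for the domain of \emph{o-minimal sets}, that is, sets definable in some o-minimal expansion of the real field. A set is \emph{tame} if it meets every line in a finite union of points and intervals. Clearly $\SA\subseteq\OM$, and every set in $\OM$ is tame.
\end{notation}

\begin{example}[No least invariant]\label{ex:loop}
Take one location, the initial point $(1,1)$, the loop $(x,y)\mapsto(2x,3y)$, and the target $(4,3)$. For every $k$, the set
\[
\{(2^i,3^i)\mid 0\le i<k\}\ \cup\ \{(x,y)\mid x\geq2^k\}
\]
is a semialgebraic invariant, and it is separating when $k\geq3$. The intersection of these invariants is the orbit, which is infinite and discrete. Hence neither $\SA$ nor $\OM$ contains a least invariant of this program.
\end{example}

\section{Programs with Two Variables}\label{sec:plane}

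In this section we treat at once all the domains with the following property.

\begin{definition}[Approximating Domain]\label{def:approx}
A domain $\cD$ is \emph{approximating} if, whenever $K\subseteq U\subseteq\R^2$ with $K$ compact and $U$ open, there is $D\in\cD$ with $K\subseteq D\subseteq U$.
\end{definition}

The finite unions of closed rational boxes form an approximating domain, by compactness. Any domain containing an approximating one is approximating. In particular $\SA$ and $\OM$ are approximating.

\subsection{Queue Automata}

A \emph{queue automaton} has a finite alphabet $\Sigma$ and a finite set of states, including distinct states $s_0$, $\acc$ and $\rej$. For every state $s\notin\{\acc,\rej\}$ and every $a\in\Sigma$, it has exactly one transition $s\xrightarrow{a/v}s'$, where $v\in\Sigma^+$. This transition removes $a$ from the front of the queue and appends $v$ to the back. A run on input $w\in\Sigma^+$ starts in $s_0$ with queue $w$ and stops in $\acc$ or $\rej$, if it ever gets there.

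Queue automata simulate Turing machines \citep{Koz97}. Our requirement that $v$ be nonempty is harmless: one writes a new blank letter in place of the empty word, and copies blanks from the front to the back without changing state. Since there are disjoint recursively enumerable sets that no recursive set separates \citep{Rog67}, we may fix an automaton $\mathcal{A}$ with the following property.

\begin{quote}
$(\ast)$\quad No decidable set contains all the inputs rejected by $\mathcal{A}$ and none of the inputs accepted by $\mathcal{A}$.
\end{quote}

We add a new letter $\#$ and the following loops to the transition graph of $\mathcal{A}$:
\[
\acc\xrightarrow{a/\#}\acc\quad(a\in\Sigma),\qquad \acc\xrightarrow{\#\#/\#}\acc .
\]
Every arrow is now labeled $u/v$ with $u$ and $v$ nonempty. A path in this graph has a label $U/V$, obtained by concatenation. A path need not describe a run, since nothing forces it to read the letters that were written.

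\begin{lemma}[Paths and Runs]\label{lem:paths}
Let $w\in\Sigma^+$.
\begin{enumerate}
\item If $\mathcal{A}$ accepts $w$, then some path from $s_0$ to $\acc$ has a label $U/V$ with $U=wV$.
\item If $\mathcal{A}$ rejects $w$ after $N$ steps, then for every path from $s_0$ to $\acc$, with label $U/V$, the words $U$ and $wV$ have different letters at some position $i\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the accepting run have label $U_0/V_0$ and final queue $c$, so that $wV_0=U_0c$. Continue with the loops $a/\#$ spelling $c$, and then take the loop $\#\#/\#$ exactly $|c|$ times. Both $U$ and $wV$ equal $U_0c\,\#^{2|c|}$.

(2) The run on $w$ never visits $\acc$, and it ends in $\rej$, which has no outgoing arrow. The path therefore follows the run for $i-1$ steps and departs from it at step $i$, for some $i\leq N$. By determinism, at that step it reads a letter different from the letter $a_i$ read by the run. So the $i$-th letter of $U$ is not $a_i$. Let $v_1,\dots,v_{i-1}$ be the words written in the common steps. The word $wv_1\cdots v_{i-1}$ has length at least $i$, its $i$-th letter is $a_i$, and it is a prefix of $wV$.
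\end{proof}

\subsection{The Reduction}

\begin{notation}[Values of Words]
Identify $\Sigma\cup\{\#\}$ with the digits $1,\dots,m$, and put $\beta=m+2$. For a word $u=u_1\cdots u_k$, let $\nu(u)=\sum_iu_i\beta^{-i}\in[0,1]$. Then $\nu(uv)=\nu(u)+\beta^{-|u|}\nu(v)$.
\end{notation}

If two words first differ at position $j$, their values differ by at least
\begin{equation}\label{eq:gap}
\beta^{-j}-\sum_{i>j}m\beta^{-i}=\frac{\beta^{-j}}{m+1}.
\end{equation}

The program $P_w$ has dimension two. Its locations are the states of $\mathcal{A}$ and a new location $\out$. For each arrow $s\xrightarrow{u/v}s'$, it has an edge in the opposite direction, from $s'$ to $s$, with the map
\[
(x,y)\mapsto\bigl(\nu(u)+\beta^{-|u|}x,\ \nu(v)+\beta^{-|v|}y\bigr).
\]
It has one further edge, from $s_0$ to $\out$, with the map
\[
e_w(x,y)=\bigl(x-\nu(w)-\beta^{-|w|}y,\ 0\bigr).
\]
The initial state is $(\acc,(0,0))$ and the target is $(\out,(0,0))$. By induction on the length of paths, the collecting semantics at a state $s$ of $\mathcal{A}$ is
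\[
R_s=\{(\nu(U),\nu(V))\mid U/V\text{ labels a path from $s$ to }\acc\}.
\]
Moreover, $e_w(\nu(U),\nu(V))=(\nu(U)-\nu(wV),0)$.

\begin{theorem}[Undecidability in the Plane]\label{th:plane}
For every approximating domain $\cD$, the problem $\MP(\cD)$ is undecidable for programs of dimension two. This holds even for a family of programs that differ only in the map on one edge.
\end{theorem}

\begin{proof}
If $\mathcal{A}$ accepts $w$, then $P_w$ is unsafe by Lemma~\ref{lem:paths}(1), and it has no separating invariant.

Suppose that $\mathcal{A}$ rejects $w$ after $N$ steps. Put $\delta=\beta^{-N}/(m+1)$ and $\varepsilon=\delta/4$. For each state $s$ of $\mathcal{A}$, let $K_s\subseteq[0,1]^2$ be the topological closure of $R_s$. We use the maximum norm. As $\cD$ is approximating, there is $I_s\in\cD$ that contains the closed $\varepsilon/2$-neighborhood of $K_s$ and is contained in its open $\varepsilon$-neighborhood. The initial point lies in $I_{\acc}$.

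Let $(s',f,s)$ be an edge between states of $\mathcal{A}$. By continuity, $f(K_{s'})\subseteq K_s$. Since $f$ has Lipschitz constant at most $1/\beta<1/2$, every point of $f(I_{s'})$ is within $\varepsilon/2$ of $K_s$. Hence $f(I_{s'})\subseteq I_s$.

By Lemma~\ref{lem:paths}(2) and Equation~\eqref{eq:gap}, the first coordinate of $e_w$ has absolute value between $\delta$ and $1$ on $R_{s_0}$, and hence on $K_{s_0}$. The map $e_w$ has Lipschitz constant at most $2$. Therefore $e_w(I_{s_0})$ is contained in the compact set
\[
K=\{(x,0)\mid\delta/2\leq|x|\leq2\}.
\]
Choose $I_{\out}\in\cD$ with $K\subseteq I_{\out}\subseteq\R^2\setminus\{(0,0)\}$. We have obtained a separating invariant in $\cD$.

The set of words $w$ for which $P_w$ is a positive instance of $\MP(\cD)$ thus contains every rejected input and no accepted one. By $(\ast)$, it is undecidable.
\end{proof}

\section{Safe Programs with Invertible Assignments}\label{sec:unip}

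The programs $P_w$ rely on contraction and on a final projection, and some of them are unsafe. We now remove all three features.

\subsection{Counter Machines without Guards}

Fix a deterministic machine $\mathcal{M}$ with two counters $c_1,c_2$ such that it is undecidable, given $k\in\N$, whether $\mathcal{M}$ halts when started with $(c_1,c_2)=(k,0)$ \citep{Min67}. We may take this halting set to be $\Sigma^0_1$-complete. The instructions carry distinct integer labels, the initial label being $p_0$. With $c\in\{c_1,c_2\}$, each instruction has one of three forms:
\[
\begin{array}{l}
p:\ c:=c+1;\ \mathbf{goto}\ q,\\
p:\ \mathbf{if}\ c=0\ \mathbf{then\ goto}\ q\ \mathbf{else}\ (c:=c-1;\ \mathbf{goto}\ q'),\\
p:\ \mathbf{halt}.
\end{array}
\]
Choose further distinct integers: $\hat p$ for each test instruction $p$, and one more label $e$.

We use real variables $u=(\ell,c_1,c_2,t)$, $n$ and $z$. The variable $\ell$ holds the current label, $t$ is used to certify that a counter is positive, and $n$ counts steps. Since guards are not available, a violated test will increase the \emph{penalty} $z$, which never decreases.

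\begin{definition}[Commands]\label{def:commands}
A \emph{command} is a map
\[
(u,n,z)\ \mapsto\ \Bigl(F(u),\ n+\eta,\ z+\sum_{\lambda\in\Lambda}\lambda(u)^2\Bigr),
\]
where $F$ is affine, $\eta\in\{-1,0,1\}$, and $\Lambda$ is a finite set of affine forms, called its \emph{tests}. The commands of $\mathcal{M}$ are listed in Figure~\ref{fig:commands}. An entry $a\to b$ in the second column means that $\ell-a$ is a test and that $\ell$ is replaced by $\ell+b-a$. All assignments of a command are simultaneous.
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{lllll}
\text{name}&\text{label}&\text{other test}&\text{other assignments}&\text{one for each}\\\hline
\mathsf{inc}&p\to q&&c:=c+1,\ n:=n+1&\text{increment }p\\
\mathsf{zero}&p\to q&c&n:=n+1&\text{test }p\\
\mathsf{open}&p\to\hat p&&t:=t+1&\text{test }p\\
\mathsf{count}&\hat p\to\hat p&&t:=t+1&\text{test }p\\
\mathsf{close}&\hat p\to q'&t-c&t:=t-c,\ c:=c-1,\ n:=n+1&\text{test }p\\
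\mathsf{leave}&p\to e&&&\text{instruction }p\\
\mathsf{drain}&e\to e&&v:=v-1&v\in\{c_1,c_2,n\}
\end{array}
\]
\caption{The commands associated with $\mathcal{M}$.}\label{fig:commands}
\end{figure}

Any command may be applied at any time. In the coordinates $(\ell,c_1,c_2,t,n,z)$, the initial point and the target are
\[
\sigma_k=(p_0,k,0,0,0,0),\qquad\tau=(e,0,0,0,\tfrac12,0).
\]

\begin{lemma}[Halting Runs]\label{lem:halt}
If $\mathcal{M}$ halts on input $k$, then there is a closed semialgebraic set $J\subseteq\R^6$ that contains $\sigma_k$, omits $\tau$, and is preserved by all commands.
\end{lemma}

\begin{proof}
Let $(p_j,a_j,b_j)$, for $0\leq j\leq N$, be the configurations of the run, and let $C$ be the largest counter value in it. Let $J$ be the union of the sets
\begin{align*}
J_{\mathrm{bad}}&=\{z\geq1\},\\
J_{\mathrm{run}}&=\{(p_j,a_j,b_j,0,j,0)\mid0\leq j\leq N\},\\
J_{\mathrm{test}}&=\{(\hat p_j,a_j,b_j,t,j,0)\mid p_j\text{ is a test instruction},\ t\in\{1,\dots,C\}\cup[C+1,\infty)\},\\
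J_{\mathrm{exit}}&=\{(e,a,b,0,n,0)\mid a,b\in\R,\ n\in(-\infty,0]\cup\{1,\dots,N\}\}.
\end{align*}
It is closed and semialgebraic, it contains $\sigma_k$, and it omits $\tau$. Every command preserves $J_{\mathrm{bad}}$.

Apply a command to a point in one of the other three sets. There $\ell$ is an integer, so a nonzero label test sends the point to $J_{\mathrm{bad}}$. Assume from now on that the label test is zero.

\smallskip\noindent\textbf{Case $J_{\mathrm{run}}$.} The command $\mathsf{leave}$ leads to $J_{\mathrm{exit}}$, and $\mathsf{open}$ leads to $J_{\mathrm{test}}$. The command $\mathsf{inc}$ leads to the next point of $J_{\mathrm{run}}$. So does $\mathsf{zero}$ if the tested counter is $0$. Otherwise that counter is a positive integer, and $\mathsf{zero}$ leads to $J_{\mathrm{bad}}$.

\smallskip\noindent\textbf{Case $J_{\mathrm{test}}$.} The command $\mathsf{count}$ stays in $J_{\mathrm{test}}$. For $\mathsf{close}$, the tested counter $c$ is an integer in $[0,C]$, and hence either $|t-c|\geq1$ or $t=c$. In the first case we reach $J_{\mathrm{bad}}$. In the second case $c\geq1$, so $\mathcal{M}$ takes the else branch, and we reach the next point of $J_{\mathrm{run}}$.

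\smallskip\noindent\textbf{Case $J_{\mathrm{exit}}$.} Only the $\mathsf{drain}$ commands pass the label test, and they preserve $J_{\mathrm{exit}}$.
\end{proof}

\begin{lemma}[Infinite Runs]\label{lem:loop}
Suppose that $\mathcal{M}$ does not halt on input $k$. Let $J\subseteq\R^6$ contain $\sigma_k$ and be preserved by all commands. If the set $X=\{n\in\R\mid(e,0,0,0,n,0)\in J\}$ is a finite union of points and intervals, then $\tau\in J$.
\end{lemma}

\begin{proof}
Each step of $\mathcal{M}$ can be performed without penalty. An increment is performed by $\mathsf{inc}$, and a successful zero test by $\mathsf{zero}$. A decrement of a counter with value $c\geq1$ is performed by $\mathsf{open}$, then $c-1$ times $\mathsf{count}$, and then $\mathsf{close}$, which restores $t=0$. After $j$ steps we have $n=j$, and we may apply $\mathsf{leave}$ and drain both counters to $0$. Thus $\N\subseteq X$.

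By the hypothesis on $X$, it contains an interval that is unbounded above. Hence $j+\frac12\in X$ for some $j\in\N$. Draining $n$ a total of $j$ times gives $\frac12\in X$.
\end{proof}

\subsection{Linearization and Two Matrices}

Write $(u_0,u_1,\dots,u_4)=(1,\ell,c_1,c_2,t)$, and define $\iota:\R^6\to\R^{17}$ by
\[
\iota(u,n,z)=\bigl((u_iu_j)_{0\leq i\leq j\leq4},\ n,\ z\bigr),
\]
where the fifteen products are listed in order of increasing $i+j$. Up to the order of coordinates, $\iota$ parametrizes the graph of a polynomial map. It is therefore injective, and it takes closed semialgebraic sets to closed semialgebraic sets.

\begin{lemma}[Linearization]\label{lem:lin}
For every command $\kappa$ there is a lower unitriangular matrix $M_\kappa\in\Z^{17\times17}$ with $\iota\circ\kappa=M_\kappa\circ\iota$.
\end{lemma}

\begin{proof}
Each command replaces $u_i$ by $u_i$ plus an integer combination of $u_0,\dots,u_{i-1}$. Hence it replaces $u_iu_j$ by $u_iu_j$ plus an integer combination of products with a smaller sum of indices. To $n$ and to $z$ it adds integer combinations of the products.
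\end{proof}

Let $M_1,\dots,M_r$ be these matrices. Split $\R^{17r}$ into $r$ blocks, and let $E_i:\R^{17}\to\R^{17r}$ be the inclusion of the $i$-th block. Define $A$ and $B$ by
\[
AE_i=E_iM_i,\qquad BE_i=E_{i+1}\quad(\text{indices modulo }r).
\]
Then $A$ is a unitriangular integer matrix and $B$ is a permutation matrix. Let $P'_k$ be the program with one location, the two loops $A$ and $B$, the initial point $E_1\iota(\sigma_k)$, and the target $E_1\iota(\tau)$. Only the initial point depends on $k$.

\begin{theorem}[Undecidability for Two Invertible Matrices]\label{th:two}
Every instance $P'_k$ is safe, and the following are equivalent:
\begin{enumerate}
\item $\mathcal{M}$ halts on input $k$;
\item $P'_k$ has a closed semialgebraic separating invariant;
\item $P'_k$ has a tame separating invariant.
\end{enumerate}
In particular, $\MP(\SA)$ and $\MP(\OM)$ are undecidable on these instances.
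\end{theorem}

\begin{proof}
All reachable vectors are integral, while the target has a coordinate equal to $\frac12$. So $P'_k$ is safe.

(1)$\Rightarrow$(2). Let $J$ be given by Lemma~\ref{lem:halt}, and put $I=\bigcup_iE_i\iota(J)$. This set is closed and semialgebraic, and it contains the initial point. It is preserved by $B$, and by $A$ thanks to Lemma~\ref{lem:lin}. The target is a nonzero vector of the first block and $\iota(\tau)\notin\iota(J)$. Hence $I$ is separating.

(2)$\Rightarrow$(3). Semialgebraic sets are tame.

(3)$\Rightarrow$(1). Let $I$ be a tame separating invariant, and put $J=\{s\in\R^6\mid E_1\iota(s)\in I\}$. Then $\sigma_k\in J$ and $\tau\notin J$. Since
\[
B^{r-i+1}AB^{i-1}E_1=E_1M_i,
\]
the set $J$ is preserved by all commands. The variable $n$ occurs in none of the products $u_iu_j$, so $n\mapsto E_1\iota(e,0,0,0,n,0)$ is an affine parametrization of a line. By tameness, the set $X$ of Lemma~\ref{lem:loop} is a finite union of points and intervals. That lemma now shows that $\mathcal{M}$ halts on $k$.
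\end{proof}

The same proof applies, without the blocks, to the program of dimension $17$ whose loops are the unitriangular matrices $M_1,\dots,M_r$.

\section{Reversible Programs}\label{sec:rev}

Both reductions use a direction of time: distances shrink in the first, and the penalty grows in the second. We now show that the problem becomes decidable when the loops of the program have no such direction.

\begin{definition}[Reversible Program]
An affine program is \emph{reversible} if, for every edge $(p,f,q)$ lying on a cycle, $f$ is invertible and $(q,f^{-1},p)$ is also an edge.
\end{definition}

Edges between different strongly connected components remain arbitrary.

\subsection{Hulls of Matrix Groups}

We regard invertible affine maps of $\R^d$ as matrices in $\GL_{d+1}(\R)$. They form a Zariski-closed subgroup.

\begin{definition}[Hull]\label{def:hull}
Let $\cD\in\{\SA,\OM\}$, and let $\Gamma$ be a group of invertible affine maps. A \emph{$\cD$-hull} of $\Gamma$ is a set $H$ of affine maps such that $1\in H$, $\Gamma H=H$, and $HX=X$ for every $X\in\cD$ with $\Gamma X=X$.
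\end{definition}

\begin{notation}[Closures]\label{not:closure}
Let $\Gamma$ be generated by finitely many given invertible rational affine maps. We write $\mathbf{G}$ for its Zariski closure in $\GL_{d+1}(\C)$, and $\mathbf{G}^0$ for the identity component of $\mathbf{G}$. We write $G$ for the group of real points of $\mathbf{G}$, $\fg$ for its Lie algebra, and $G^+$ for its identity component in the Euclidean topology. Finally, $\Gamma^+=\Gamma\cap G^+$, and $\gamma_1,\dots,\gamma_h$ are representatives of the left cosets of $\Gamma^+$ in $\Gamma$.
\end{notation}

All these objects are computable. \citet{DJK05} give an algorithm that computes equations for the Zariski closure of a finitely generated group of rational matrices. The semialgebraic set $G$ has finitely many connected components, and formulas for them can be computed \citep{BPR06}. Thus $\Gamma^+$ has finite index in $\Gamma$, and membership in it is decidable for elements of $\Gamma$. The usual Schreier procedure then yields the $\gamma_i$ and a finite generating set of $\Gamma^+$.

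\begin{proposition}[Semialgebraic Hull]\label{prop:sa}
The computable semialgebraic set $H=\bigcup_i\gamma_iG^+$ is an $\SA$-hull of $\Gamma$.
\end{proposition}

\begin{proof}
We have $H=\Gamma G^+$, so $1\in H$ and $\Gamma H=H$. Let $X$ be semialgebraic with $\Gamma X=X$, and let $L=\{g\in G\mid gX=X\}$. This is a semialgebraic subgroup of $G$. It contains $\Gamma$, so it is Zariski dense in $G$. A semialgebraic set has the same dimension as its Zariski closure \citep{BCR98}. Hence $L$ has nonempty interior in the manifold $G$. It is therefore an open subgroup, and it contains $G^+$. We conclude that $H\subseteq L$.
\end{proof}

An o-minimal set can be preserved by $\Gamma$ without being preserved by $G^+$. We shall see that the difference is confined to the non-compact part of an abelian quotient of $G^+$.

Let $\pi:\mathbf{G}^0\to\GL_k(\C)$ be a homomorphism of algebraic groups, defined over $\Q$, whose image $\mathbf{Z}$ is commutative and whose differential has kernel $[\fg,\fg]$ on $\fg$. One exists, because the quotient of $\mathbf{G}^0$ by its commutator subgroup is a linear algebraic group over $\Q$ \citep[Sections 6 and 7]{Bor91}. It can be found by enumeration, since the required properties of a candidate can be checked by quantifier elimination and linear algebra.

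The group $\pi(G^+)$ is the Euclidean identity component of the group of real points of $\mathbf{Z}$. By the structure theory of commutative linear algebraic groups \citep{Bor91}, it is a direct product $T\times S$ with the following properties. The group $T$ is a compact torus. The elements of $S$ have positive real eigenvalues, and the matrix logarithm is an isomorphism from $S$ onto a real vector space $V$. We write $g=g_Tg_S$ for the corresponding decomposition. It is the unique factorization of $g$ into commuting real matrices such that $g_T$ is semisimple with eigenvalues of modulus one and $g_S$ has positive real eigenvalues. In particular, the maps $g\mapsto g_T$ and $g\mapsto g_S$ are semialgebraic. Define
\[
\varphi:G^+\to V,\quad\varphi(g)=\log\bigl(\pi(g)_S\bigr),\qquad W=\text{the real span of }\varphi(\Gamma^+).
\]
The map $\varphi$ is a surjective homomorphism of Lie groups.

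We shall use the fact that a subgroup of $\GL_k(\R)$ definable in an o-minimal expansion of the real field is closed \citep{Pil88}. Such a subgroup is thus a Lie group with finitely many components.

\begin{lemma}[Splitting]\label{lem:split}
Let $M$ be a connected o-minimal subgroup of $T\times S$ that is Zariski dense in $\mathbf{Z}$. Then $M=T\times\exp(V')$ for a linear subspace $V'$ of $V$.
\end{lemma}

\begin{proof}
We start with an observation on characters. Put the commutative group $\mathbf{Z}$ in triangular form over $\C$. Its diagonal entries are algebraic characters, and they separate the elements of $T$. Their restrictions therefore generate the character group of $T$. So every continuous character $\chi$ of $T$ is the restriction of an algebraic character $\theta$ of $\mathbf{Z}$ that takes positive real values on $S$. In particular, $\chi$ is semialgebraic.

Let $T'=M\cap T$ and $S'=\{g_S\mid g\in M\}$. The group $S'$ is connected and definable, hence closed, so $S'=\exp(V')$ for a subspace $V'$. The rule $\psi(g_S)=g_TT'$, for $g\in M$, defines a homomorphism $\psi:S'\to T/T'$. It is continuous, because $M\to S'$ is a surjective homomorphism of Lie groups and hence an open map.

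Suppose that $\psi$ is not trivial. Then there is a character $\chi$ of $T$, trivial on $T'$, such that $\chi\circ\psi$ is not trivial. We have $\chi(\psi(\exp v))=e^{2\pi i\lambda(v)}$ for a nonzero linear form $\lambda$ on $V'$. The kernel of $\chi\circ\psi$ thus has infinitely many connected components. But this kernel is the definable set $\{g_S\mid g\in M,\ \chi(g_T)=1\}$, which contradicts o-minimality. Hence $\psi$ is trivial, and $M=T'\times S'$.

Suppose now that $T'\neq T$. Take a nontrivial character $\chi$ of $T$ that is trivial on $T'$, and extend it to $\theta$ as above. Let $\bar\theta$ be the algebraic character obtained by conjugating the coefficients of $\theta$. On $T\times S$, the character $\theta/\bar\theta$ takes the value $\chi(g_T)^2$. It is therefore trivial on $M$. It is not trivial on $T$, because $T$ is connected. This contradicts the density of $M$ in $\mathbf{Z}$.
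\end{proof}

\begin{proposition}[O-minimal Hull]\label{prop:om}
The set $H=\bigcup_i\gamma_i\,\varphi^{-1}(W)$ is an $\OM$-hull of $\Gamma$. A parameter-free formula defining it in $\R_{\exp}$ can be computed.
\end{proposition}

\begin{proof}
The group $\varphi^{-1}(W)$ contains $\Gamma^+$, so $H=\Gamma\varphi^{-1}(W)$. Hence $1\in H$ and $\Gamma H=H$. Let $X$ be an o-minimal set with $\Gamma X=X$. The group $L=\{g\in G\mid gX=X\}$ contains $\Gamma$ and is definable in the same structure as $X$. We must show that $\varphi^{-1}(W)\subseteq L$.

Let $L^+$ be the identity component of $L$, and let $\fl$ be its Lie algebra. Since $L$ has finitely many components, $\Gamma'=\Gamma\cap L^+$ has finite index in $\Gamma^+$. Thus $L^+$ is Zariski dense in $\mathbf{G}^0$. By a theorem of Chevalley \citep[Section 7]{Bor91}, in characteristic zero a Lie algebra of matrices has the same derived algebra as the smallest algebraic Lie algebra containing it. Therefore
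\begin{equation}\label{eq:derived}
\ker d\pi=[\fg,\fg]=[\fl,\fl]\subseteq\fl.
\end{equation}

The group $\pi(L^+)$ is connected, o-minimal and Zariski dense in $\mathbf{Z}$. By Lemma~\ref{lem:split}, it equals $T\times\exp(V')$ for a subspace $V'$. This subspace contains $\varphi(\Gamma')$. Every element of $\Gamma^+$ has a positive power in $\Gamma'$, so $W\subseteq V'$. Writing $\ft$ for the Lie algebra of $T$, we obtain $\ft\oplus W\subseteq d\pi(\fl)$. Together with \eqref{eq:derived}, this gives
\[
(d\pi)^{-1}(\ft\oplus W)\subseteq\fl.
\]
The left-hand side is the Lie algebra of $\varphi^{-1}(W)$, so it remains to see that this group is connected. Let $K=\ker\varphi$, and let $K^+$ be its identity component. The map $G^+/K^+\to V$ is a connected covering of a simply connected space, and hence $K=K^+$. Since $K$ and $W$ are connected, so is $\varphi^{-1}(W)$. Thus $\varphi^{-1}(W)\subseteq L^+$.

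For definability, let $s$ be a $k\times k$ matrix with positive real eigenvalues. Then $Y=\log s$ holds if and only if there are an invertible real matrix $P$, reals $y_1,\dots,y_k$ and a nilpotent real matrix $N$ commuting with $P\,\mathrm{diag}(y_j)P^{-1}$ such that
\[
Y=P\,\mathrm{diag}(y_j)P^{-1}+N,\qquad s=P\,\mathrm{diag}(e^{y_j})P^{-1}\sum_{j<k}\frac{N^j}{j!}.
\]
This gives a formula for $\varphi$. The space $W$ is spanned by the images under $\varphi$ of the computed generators of $\Gamma^+$. We thus obtain a formula for $H$.
\end{proof}

\subsection{Least Invariants}

\begin{theorem}[Reversible Programs]\label{th:rev}
Every reversible affine program has a least semialgebraic invariant and a least o-minimal invariant. One can compute parameter-free formulas defining the former in the real field and the latter in $\R_{\exp}$. Consequently, for reversible programs, $\MP(\SA)$ is decidable, and $\MP(\OM)$ is decidable if Schanuel's conjecture holds.
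\end{theorem}

\begin{proof}
Let $\cD\in\{\SA,\OM\}$. In each strongly connected component $C$ of the program, choose a location $r$. For every $q\in C$, choose a path from $r$ to $q$, and let $g_q$ be the composite of its maps, with $g_r=1$. By reversibility, $g_q$ is invertible and $g_q^{-1}$ is the composite along a path from $q$ to $r$. Let $\Gamma_C$ be the group generated by the maps $g_q^{-1}fg_p$, for the edges $(p,f,q)$ inside $C$. Every element of $\Gamma_C$ is the composite along a closed path at $r$. Let $H_C$ be the $\cD$-hull of $\Gamma_C$ given by Proposition~\ref{prop:sa} or~\ref{prop:om}.

We process the components in topological order. Let $X_C$ be the union of the sets $g_q^{-1}f(I_p)$ over the edges $(p,f,q)$ with $p\notin C$ and $q\in C$, together with the point $g_{q_0}^{-1}(x_0)$ if $q_0\in C$. Put
\[
I_q=g_qH_CX_C\qquad(q\in C).
\]
These sets have computable defining formulas of the required kind, and so they belong to $\cD$.

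The family $(I_q)$ is an invariant. Indeed, $g_qX_C\subseteq I_q$, which takes care of the initial point and of the edges entering $C$. For an edge $(p,f,q)$ inside $C$, the equality $\Gamma_CH_C=H_C$ gives
\[
f(I_p)=g_q\,(g_q^{-1}fg_p)\,H_CX_C\subseteq I_q.
\]

Now let $(I'_q)$ be any invariant in $\cD$, and assume inductively that $I_p\subseteq I'_p$ for all $p$ in the components preceding $C$. Then $X_C\subseteq I'_r$. Moreover $\Gamma_CI'_r=I'_r$, and so $H_CI'_r=I'_r$ by Definition~\ref{def:hull}. Hence $I_q\subseteq g_qI'_r\subseteq I'_q$ for every $q\in C$. Thus $(I_q)$ is the least invariant in $\cD$.

It follows that $\cD$ contains a separating invariant if and only if $y\notin I_{q_1}$. For $\SA$, this is a sentence in the decidable theory of the real field \citep{BPR06}. For $\OM$, it is a sentence in the theory of $\R_{\exp}$, which is decidable under Schanuel's conjecture \citep{MW96}.
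\end{proof}

The proof is unchanged if the initial point and the target are replaced by semialgebraic sets defined over $\Q$.

\begin{example}[The two hulls differ]
Add to Example~\ref{ex:loop} the loop $(x,y)\mapsto(x/2,y/3)$. Since $2$ and $3$ are multiplicatively independent, $G^+$ consists of all diagonal maps with positive entries. The least semialgebraic invariant is the open positive quadrant, and it contains the target $(4,3)$. On the other hand, $W$ is the line spanned by $(\log2,\log3)$. The least o-minimal invariant is the curve $\{(2^t,3^t)\mid t\in\R\}$, which is separating.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Polynomial Certificates and Unions of Ellipsoids}

Many synthesis methods look for an invariant of the form $\{p\leq0\}$, with one polynomial $p$ at each location, and raise the degree when the search fails. Others use a growing number of ellipsoids. In neither case can one decide whether the search will eventually succeed.

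\begin{corollary}
In dimension two, the Monniaux problem is undecidable for finite unions of ellipsoids, and for sets defined by one polynomial inequality with rational coefficients.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:plane}, it suffices to show that both domains are approximating. For ellipsoids, cover $K$ by finitely many small discs contained in $U$.

For polynomials, we may shrink $U$ so that it lies in a disc $\{|x|\leq\rho\}$ with $\rho>0$ rational, where $|\cdot|$ is the Euclidean norm. Take a continuous function equal to $-1$ on $K$ and to $1$ outside $U$. Approximate it within $1/2$ on $\{|x|\leq3\rho\}$ by a rational polynomial $p_0$, and put
\[
p(x)=p_0(x)+\bigl(|x|^2/4\rho^2\bigr)^j.
\]
For large $j$, the second summand is smaller than $1/2$ when $|x|\leq\rho$, and it exceeds $|p_0(x)|$ when $|x|\geq3\rho$. Then $K\subseteq\{p\leq0\}\subseteq U$.
\end{proof}

\subsection{The Size of Semialgebraic Invariants}

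Say that a semialgebraic set has \emph{complexity} at most $j$ if it can be described with at most $j$ polynomials of degree at most $j$.

\begin{corollary}
The problem $\MP(\SA)$ is $\Sigma^0_1$-complete. No computable function of a positive instance bounds the least complexity of a separating invariant.
\end{corollary}

\begin{proof}
For each $j$, the existence of a separating invariant of complexity at most $j$ is expressed by a sentence over the real field, with the coefficients existentially quantified. Hence $\MP(\SA)$ is recursively enumerable, and a computable bound would make it decidable. Hardness follows from Theorem~\ref{th:two}.
\end{proof}

\subsection{Invariants versus Reachability}

The two problems are independent of each other. On the instances of Theorem~\ref{th:two}, reachability is trivial and $\MP(\SA)$ is undecidable. For the converse, take a finitely generated subgroup of $\mathrm{SL}_4(\Z)$ with undecidable membership problem \citep{Mih58}. Let its generators and their inverses act on $4\times4$ matrices by left multiplication, starting from the identity. This is a reversible program of dimension $16$ for which reachability of a given target is undecidable. By Theorem~\ref{th:rev}, the existence of a semialgebraic separating invariant is decidable for it.

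\section{Concluding Remarks}\label{sec:concl}

The closest earlier result is that of \citet{FLOOPW25}, who prove undecidability for semilinear invariants of unguarded programs in a large fixed dimension. Theorem~\ref{th:plane} is near to their work and to that of \citet{Dube93}, who shows that one cannot decide whether the attractor of a planar iterated function system meets the diagonal. For closed invariants, little more than Dube's argument is needed. What we add in Section~\ref{sec:plane} is the use of an inseparable pair of sets, which frees the statement from any assumption of closedness, tameness or effectiveness. Theorem~\ref{th:two} concerns a different regime, with no contraction and no unsafe instances.

\citet{Mon19} proved undecidability for convex polyhedra in the presence of a quadratic guard, and \citet{Mon26} has since obtained it for linear transition systems. Convex domains are not approximating, and our results say nothing about them. Neither does Theorem~\ref{th:two} apply to domains with congruences, such as the porous invariants of \citet{LOPW21}, which prove its instances safe at once.

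On the positive side, \citet{FOOPW19} and \citet{ACOW22} treat a single matrix, while \citet{HOPW23} treat all affine programs but only polynomial equalities. Theorem~\ref{th:rev} allows inequalities and any number of non-commuting loops, at the price of reversibility. Theorem~\ref{th:two} shows that this price cannot simply be dropped. There $B^{-1}$ is a power of $B$, so it can be added as a loop without changing the invariants, and $A$ is then the only assignment that cannot be undone.

Two questions remain. We do not know whether the use of Schanuel's conjecture in Theorem~\ref{th:rev} can be avoided. We also leave open the case of one variable. For contractions of the line, a closed separating invariant exists exactly when the target lies outside the closure of the reachable set, and deciding this includes the target discounted-sum problem of \citet{BHO15}.

\end{document}
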